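\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{McKean SDEs with distributional drift and porous medium noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a McKean SDE in $\R^d$ with drift $F(v)b$ and noise intensity $v^{(m-1)/2}$. Here $v$ is the law density of the solution, $m>1$, and $b$ is a distribution of regularity $-\beta>-1/2$. The noise, which is what gives the drift a meaning, vanishes together with the density. We prove global existence when $\beta<1/(1+d(m-1))$, and uniqueness in law when in addition $m(1+\beta)<2$. Up to the cases of equality, the first condition is sharp in every dimension and the second in every dimension $d\ge2$. For $m>2$ uniqueness can fail even when $b$ is H\"older continuous.
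\end{abstract}

\maketitle

{\bf Key words and phrases.} McKean SDE; distributional drift; porous medium equation; degenerate noise; non-uniqueness.

{\bf 2020 MSC.} 60H10; 60H50; 35K65; 35Q84.

\section{Introduction}

The subject of this paper is the McKean SDE
\begin{equation}\label{eq:McK}
\left\{
\begin{array}{l}
X_t=X_0+\int_0^tF(v(s,X_s))\,b(s,X_s)\,\di s+\int_0^tv(s,X_s)^{\frac{m-1}2}\,\di W_s,\\[5pt]
X_t\text{ has density }v(t,\cdot),\qquad v(0,\cdot)=v_0,
\end{array}
\right.
\end{equation}
on a time interval $[0,T]$. The process $X$ and the Brownian motion $W$ are $d$-dimensional, $F$ is a bounded matrix-valued function, and $b(t,\cdot)$ belongs to the Besov space $\C^{(-\beta)+}$ with $0<\beta<1/2$. The case $m=1$ is the equation solved by Issoglio and Russo \cite{IR}. We take $m>1$. A distribution can be integrated along $X$ only because the noise averages it out, and now the noise is produced by the unknown density. It is switched off on the \emph{vacuum} $\{v=0\}$, a set which may be large and very irregular.

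Linear SDEs with distributional drift and non-degenerate noise are well understood, see \cite{FIR,CC,ZZ}. The McKean equation of \cite{IR} has been extended to kinetic models \cite{IPRT} and to non-local interactions \cite{BIR2}, and has been discretised in \cite{CIP}. In these works the noise does not depend on the law. For $b=0$, on the other hand, \eqref{eq:McK} is the probabilistic representation of the porous medium equation, see \cite{BCRV,BRR}. Density dependent noises combined with drifts that are functions are treated in \cite{BR,BLR}. The survey \cite{BIR1} describes both lines of research. We know of no earlier result which allows a density dependent noise together with a distributional drift.

The Fokker--Planck equation attached to \eqref{eq:McK} is
\begin{equation}\label{eq:FP}
\partial_tv=\tfrac12\Delta v^m-\dv(vF(v)b),\qquad v(0)=v_0.
\end{equation}
For drifts in Lebesgue spaces its regularity theory is developed in \cite{KZ,HZ}. For bounded drifts the $L^1$-contraction method of \cite{Ot} asks the flux to be a $\frac12$-H\"older function of $v^m$, which for $F\equiv I$ means $m\le2$. These arguments rest on the energy $\int|\nabla v^m|^2$, which is infinite in general in our setting. The fixed point argument of \cite{IR} is not available either, since \eqref{eq:FP} is quasilinear and degenerate.

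Our results involve the two conditions
\[
\text{(E)}\quad\beta<\frac1{1+d(m-1)},\qquad\qquad\text{(U)}\quad m(1+\beta)<2 .
\]
\begin{itemize}
\item Under (E), equation \eqref{eq:McK} has a solution with H\"older continuous density, for every $T$ and with no smallness assumption. Under (E) and (U) the solution is unique in law and never meets the vacuum (Theorem \ref{thm:main}).
\item If the inequality in (E) is reversed, then for every $v_0$ there is a drift which sends mass to infinity in finite time, and no solution exists (Theorem \ref{thm:nonex}).
\item If $d\ge2$, (E) holds and the inequality in (U) is reversed, then there can be two solutions with different laws. For $m>2$ this happens with a H\"older continuous, compactly supported drift (Theorem \ref{thm:nonuni}).
\end{itemize}
The cases of equality and the sharpness of (U) for $d=1$ are left open. The two solutions in Theorem \ref{thm:nonuni} have the same marginals, so we do not decide uniqueness for \eqref{eq:FP} when (U) fails.

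The thresholds have a simple origin. Where the density has size $\omega$, diffusion dominates the drift below the length $r=\omega^{(m-1)/(1-\beta)}$ and the time $\tau=r^2\omega^{1-m}$. The drift can therefore carry mass at speed $r^{-\beta}$. A unit mass at density $\omega$ fills a region of diameter $\omega^{-1/d}$, and (E) says that crossing this region takes a long time when $\omega$ is small. In a bounded region the mass at density $\omega$ is $O(\omega)$, and it can be renewed once in each period $\tau$. Condition (U) says that $\omega/\tau\to0$.

The main tool is an energy estimate for each dyadic level of the density, in which $v$ is measured against a family of solutions that start from constants. This combines the adapted entropies of \cite{AP,Da} with the use of parametrised families in quasilinear singular SPDEs \cite{OW}. The estimate is transferred to the process by the forward-backward martingale decomposition of \cite{LZ}, whose use for distributional drifts is familiar from \cite{GP}. H\"older continuity comes from a blow-up argument in the manner of \cite{Si}. The non-uniqueness is related to the failure of density of smooth functions in weighted Sobolev spaces \cite{Zh}.

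Section \ref{sc:set} fixes the notation and the assumptions. Sections \ref{sc:PDE} and \ref{sc:hol} contain the estimates for a regularised version of \eqref{eq:FP}, and Section \ref{sc:SDE} those for the corresponding SDEs. In Section \ref{sc:McK} we define solutions of \eqref{eq:McK} and prove existence and uniqueness. The two counterexamples are in Section \ref{sc:sharp}. Appendix \ref{app} contains two local facts on linear equations.

\section{Setting and useful results}\label{sc:set}

\subsection{Notation}
We write $\C^\gamma=B^\gamma_{\infty,\infty}(\R^d)$, with norm $\|\cdot\|_\gamma$, and $C_T\C^{\gamma+}=\bigcup_{\gamma'>\gamma}C([0,T];\C^{\gamma'})$. Points of space-time are $z=(t,x)$. For functions of $z$ we put
\[
\|g\|=\sup_t\|g(t)\|_{-\beta},\qquad
\|w\|_{\mathcal E^\alpha}=\sup|w|+\sup_{z\ne z'}\frac{|w(z)-w(z')|}{(|x-x'|+|t-t'|^{1/2})^\alpha}.
\]
Smooth functions on $\R^d$ or $[0,T]\times\R^d$ are understood to have bounded derivatives of all orders $\ge0$. For $R\ge1$, $\chi_R$ is a standard cut-off equal to $1$ on the ball $B_R$ and supported in $B_{2R}$, and $\phi_R(x)=\exp(1-\sqrt{1+|x/R|^2})$. Thus $\phi_R\le1$ and $|\nabla^j\phi_R|\le CR^{-j}\phi_R$ for $j=1,2$. Finally
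\[
\Phi(y)=\tfrac12y^m,\quad f(y)=yF(y),\quad\kappa=\frac{\beta(m-1)}{1-\beta},\quad\nu=\frac{2-m(1+\beta)}{1-\beta}.
\]
Condition (E) reads $d\kappa<1$, and (U) reads $\nu>0$.

\subsection{Some useful results}
For $\alpha>\beta$ and $r>0$ one has
\begin{equation}\label{eq:prod}
\|hg\|_{-\beta}\le C\|h\|_\alpha\|g\|_{-\beta},\qquad
\|g(r\,\cdot)\|_{-\beta}\le C\max(1,r^{-\beta})\|g\|_{-\beta}.
\end{equation}
The first bound is Bony's estimate. The second holds because $\|g\|_{-\beta}$ is equivalent to $\sup_{0<t\le1}t^{\beta/2}\|e^{t\Delta}g\|_\infty$. On an interval $[t_0,t_1]$ of length at most $2$, and for $c$ in a compact subset of $(0,\infty)$, we have Schauder's estimate
\begin{equation}\label{eq:sch}
\sup_t\|w(t)\|_\gamma\le C\Big(\|w(t_0)\|_\gamma+\sup_t\|(\partial_t-c\Delta)w(t)\|_{\gamma-2}\Big).
\end{equation}
If $0<\gamma<1$, the left-hand side may be replaced by $\|w\|_{\mathcal E^\gamma}$. See \cite[Chapter 2]{BCD} and \cite[Appendix A]{GIP} for these facts.

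We also use the interior regularity of the porous medium equation, see \cite{DF} and \cite[Chapter 7]{Va}, and \cite{DK} for distributional solutions.

\begin{lemma}\label{lm:PME}
There are $\gamma_0,C>0$, depending on $d$ and $m$, with the following property. Every continuous distributional solution $0\le V\le2$ of $\partial_tV=\Delta\Phi(V)$ in $(-1,0]\times B_1$ has $\mathcal E^{\gamma_0}$-norm at most $C$ on $[-\frac14,0]\times B_{1/2}$.
\end{lemma}

\subsection{Assumptions}
A function $G$ is called \emph{admissible} if it is continuous on $[0,\infty)$, of class $C^\infty$ on $(0,\infty)$, and $\sup_{y>0}|y^jG^{(j)}(y)|<\infty$ for $j=0,1,2$.

\begin{assumption}\label{as:b}
$m>1$, $0<\beta<1/2$, and $b\in C_T\C^{(-\beta)+}$ takes values in $\R^{d'}$.
\end{assumption}
\begin{assumption}\label{as:F}
$F:[0,\infty)\to\R^{d\times d'}$ has admissible entries.
\end{assumption}
\begin{assumption}\label{as:v}
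$v_0$ is a probability density in $\C^\alpha$, for some $\alpha\in(\beta,1-\beta)$.
\end{assumption}

These assumptions hold throughout, and (E) is assumed in Sections \ref{sc:PDE}--\ref{sc:McK}. A \emph{regularising sequence} is a sequence of smooth pairs $(b^n,v^n_0)$ such that
\[
\inf v_0^n>0,\qquad\|b^n-b\|+\|v_0^n-v_0\|_\infty\to0,\qquad\sup_n\|v_0^n\|_\alpha<\infty .
\]
One is obtained by mollifying $b$ and $v_0$ and adding $1/n$ to the latter.

\section{The regularised Fokker--Planck PDE}\label{sc:PDE}

In this section and the next, $b$ is smooth and we consider
\begin{equation}\label{eq:reg}
\partial_tv=\Delta\Phi(v)-\dv(f(v)b)+\eps ,
\end{equation}
where $v(0)$ is smooth with positive infimum. The constant source $\eps\in[0,1]$ will serve in the proof of uniqueness. Since $|f(y)|\le Cy$, the maximum principle keeps $v$ between two positive constants. By \cite[Chapter V]{LSU} there is a unique smooth solution, which we call a \emph{regular solution}. It depends smoothly on parameters, and it is increasing in $v(0)$ and $\eps$. Unless stated otherwise, constants depend only on $d,d',m,\alpha,\beta,T$, on the bounds for the admissible functions involved, and on upper bounds for $\|b\|$ and $\|v(0)\|_\alpha$.

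For $\omega,r>0$ put $\tau=r^2\omega^{1-m}$. The \emph{$(\omega,r)$-rescaling} of $v$ at $(t_0,x_0)$ is the function $\omega^{-1}v(t_0+\tau t,x_0+rx)$. It solves \eqref{eq:reg} with $F(\omega\,\cdot)$, which obeys the same bounds as $F$, with source $\eps\tau/\omega$, and with a drift $\hat b$ satisfying
\begin{equation}\label{eq:scale}
\|\hat b\|\le C\omega^{1-m}\max(r,r^{1-\beta})\|b\| .
\end{equation}

\begin{lemma}\label{lm:k}
There is $\eps_1\in(0,\frac1{100})$ with the following property. Let $T\le1$, $\eps\le\eps_1$ and $\|b\|\le\eps_1^2$. For $\xi\in[\frac14,4]$ let $k(\cdot,\xi)$ be the regular solution with constant initial value $\xi$. Then
\[
\|k-\xi-\eps t\|_{\mathcal E^\alpha}\le\eps_1,\qquad\|\partial_\xi k-1\|_{\mathcal E^\alpha}\le\tfrac1{100}.
\]
\end{lemma}
\begin{proof}
Let $N(y)=\Phi(y)-\Phi(\xi)-\Phi'(\xi)(y-\xi)$ and $w=k-\xi-\eps t$. Then $(\partial_t-\Phi'(\xi)\Delta)w=\Delta N(k)-\dv(f(k)b)$. The $\mathcal E^\alpha$-norm $a(t)$ of $w$ on $[0,t]$ is continuous and vanishes at $0$. Since $\alpha-2<-1-\beta$, estimates \eqref{eq:prod} and \eqref{eq:sch} give $a\le C((a+\eps)^2+\|b\|)$ as long as $a\le\eps_1$. For small $\eps_1$ the right-hand side is below $\eps_1/2$, which proves the first bound. Next,
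\[
(\partial_t-\Phi'(\xi)\Delta)\partial_\xi k=\Delta(N'(k)\partial_\xi k)-\dv(\partial_\xi k\,f'(k)b).
\]
Hence $\|\partial_\xi k-1\|_{\mathcal E^\alpha}\le C\eps_1\|\partial_\xi k\|_{\mathcal E^\alpha}$, and the second bound follows.
\end{proof}

Fix $\bar\omega>0$. The numbers $\omega=2^{-j}\bar\omega$, $j\ge0$, are called \emph{levels}. We set
\[
r_\omega=\eta\,\omega^{\frac{m-1}{1-\beta}},\qquad\tau_\omega=r_\omega^2\,\omega^{1-m},
\]
and drop the index when the level is clear. Here $\eta\le1$ is so small that, for all levels, $r\le1$, $\tau\le T$ and the right-hand side of \eqref{eq:scale} is at most $\eps_1^2$. It will be decreased once more in Proposition \ref{pr:flux}. Note that
\begin{equation}\label{eq:exp}
r^{-\beta}=\eta^{-\beta}\omega^{-\kappa},\qquad\tau r^{-\beta}=\eta^{1-\beta}r,\qquad\omega/\tau=\eta^{-2}\omega^\nu .
\end{equation}
The intervals $[i\tau,(i+1)\tau)\cap[0,T]$ are the \emph{slabs} of level $\omega$.

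\begin{proposition}\label{pr:bounds}
Regular solutions satisfy $v\le M$ for a constant $M$. If {\rm(U)} holds, $\eps>0$ and $v(0)\ge\eps$, then $v\ge c(\eps)>0$.
\end{proposition}
\begin{proof}
Take $\omega\ge\sup v(0)$ large and $r=\sqrt T\omega^{(m-1)/2}$, so that $\tau=T$. By \eqref{eq:scale}, Lemma \ref{lm:k} applies after rescaling. The solution starting from $\omega$ thus stays below $2\omega$, and so does $v$.

Under (U), choose a level $\omega\le\eps$ with $\eps_1\omega/\tau_\omega\le\eps$. Suppose that $v\ge\omega$ at the start of a slab. Compare $v$ with the solution starting from $\omega$ whose rescaled source is $\eps_1$. By Lemma \ref{lm:k}, $v\ge\omega/2$ on the slab and $v\ge\omega$ at the start of the next one. We conclude by induction.
\end{proof}

Until the end of Proposition \ref{pr:flux}, constants may depend on $\bar\omega$ but not on $v(0)$. Fix a level $\omega$. On each slab, and for $\xi\in[\frac14,4]$, let $k(z,\xi)$ now denote the solution without source which equals $\omega\xi$ at the start of the slab. Its rescaling satisfies Lemma \ref{lm:k}. Define $\theta=\theta_\omega(z)\in[\frac14,4]$ by
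\[
v(z)=k(z,\theta(z)),
\]
with $\theta=\frac14$ where $v\le k(\cdot,\frac14)$ and $\theta=4$ where $v\ge k(\cdot,4)$. The function $\theta$ is Lipschitz on each slab, and $\nabla\theta=0$ outside $\{\omega/8<v<5\omega\}$. We shall bound $\nabla\theta$ in $L^2$, although no such bound holds for $\nabla v$. The next lemma shows how this controls products with distributions.

\begin{lemma}\label{lm:dec}
Let $\theta:\R^d\to[\frac14,4]$ be Lipschitz. Let $S(x,\xi)$ be smooth, with $S(\cdot,\frac14)=0$ and $\sup_\xi\|\partial_\xi S(\rho\,\cdot,\xi)\|_{-\beta}\le K$ for some $\rho>0$. Then
\[
S(x,\theta(x))=\dv\G+\HH,\qquad|\G|\le CK\rho,\quad|\HH|\le CK(1+\rho|\nabla\theta|),
\]
with $\G$ Lipschitz. Both $\G$ and $\HH$ vanish at almost every $x$ for which the function $S(\cdot,\theta(x))$ is identically zero.
\end{lemma}
\begin{proof}
Let $U(\cdot,\xi)=(1-\rho^2\Delta)^{-1}S(\cdot,\xi)$. Since $(1-\Delta)^{-1}$ maps $\C^{-\beta}$ into $C^1_b$, the functions $U$, $\rho\nabla U$ and $\rho\,\partial_\xi\nabla U$ are bounded by $CK$. Take $\G=-\rho^2(\nabla U)(x,\theta)$ and $\HH=U(x,\theta)+\rho^2(\partial_\xi\nabla U)(x,\theta)\cdot\nabla\theta$. For the last claim, recall that $\dv\G=0$ a.e.\ on $\{\G=0\}$.
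\end{proof}

Let $G$ be admissible, let $g$ be smooth, and let $\zeta$ be a fixed smooth function supported in $[\frac13,3]$. Apply the lemma at each time to $S=kG(k)\zeta(k/\omega)g$ with $\rho=r$. By Lemma \ref{lm:k} and \eqref{eq:prod} we may take $K=C\omega r^{-\beta}\|g\|$. This gives
\begin{equation}\label{eq:lev}
\begin{gathered}
vG(v)\zeta(v/\omega)\,g=\dv\G_\omega+\HH_\omega,\\
|\G_\omega|\le C\|g\|\,\omega^m,\qquad|\HH_\omega|\le C\|g\|\,\omega r^{-\beta}(1+r|\nabla\theta|),
\end{gathered}
\end{equation}
where $\G_\omega$ and $\HH_\omega$ vanish outside $\{\omega/4\le v\le4\omega\}$, and $C$ does not depend on $\eta$.

For a smooth weight $w$ on $[\frac14,4]$ and a smooth function $h$ on $(0,\infty)$ put
\[
\Lambda^h=\int_{1/4}^4w(\xi)\,h(\min(v,k(\cdot,\xi)))\,\di\xi=\int_{1/4}^\theta w\,h(k)\,\di\xi+h(v)\int_\theta^4w\,\di\xi ,
\]
and write $\Lambda$ when $h$ is the identity. In a first derivative of $\Lambda^h$ the two terms containing the derivative of $\theta$ cancel. In $\Delta\Lambda^\Phi$ they leave the term $w(\theta)\nabla\theta\cdot[(\nabla_x\Phi(k))(\cdot,\theta)-\nabla\Phi(v)]$. Using $v=k(\cdot,\theta)$ and the equations for $v$ and $k$, we obtain on each slab
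\begin{equation}\label{eq:ent}
\partial_t\Lambda-\Delta\Lambda^\Phi+\dv(\Lambda^fb)=w(\theta)\,\Phi'(v)\,\partial_\xi k(\cdot,\theta)\,|\nabla\theta|^2+\eps\int_\theta^4w\,\di\xi .
\end{equation}
Let $Z$ be a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{proposition}\label{pr:flux}
Let $\eta$ be small enough, $R\ge1$ and $\mu_R=\sup_t\int\min(v,\bar\omega)\phi_R$. For every level,
\begin{equation}\label{eq:en}
\int_0^T\!\!\int r_\omega^2|\nabla\theta_\omega|^2\phi_R\le CR^d .
\end{equation}
For $G$ admissible and $g$ smooth one has $vG(v)Z(v/\bar\omega)g=\dv\G+\HH$, with
\begin{equation}\label{eq:flux}
|\G|\le C\|g\|\min(v,\bar\omega)^m,\qquad\int_0^T\!\!\int|\HH|\phi_R\le C\|g\|\,R^{d\kappa}\mu_R^{1-\kappa}.
\end{equation}
\end{proposition}
\begin{proof}
Take $\zeta(y)=Z(y)-Z(2y)$, so that $Z(v/\omega)=\sum_{\omega'\le\omega}\zeta(v/\omega')$. Put $a_\omega=\sup_t\int\min(v,\omega)\phi_R$ and
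\[
e_\omega=\omega\int_0^T\!\!\int_{\{v>\omega/8\}}(1+r_\omega^2|\nabla\theta_\omega|^2)\phi_R,\qquad
\Sigma_\omega=\sum_{\omega'\le\omega}r_{\omega'}^{-\beta}e_{\omega'} .
\]
The sum is finite, because $\kappa<1$ and $\nabla\theta_{\omega'}=0$ when $5\omega'<\inf v$.

We use \eqref{eq:ent} with $w=1$. We have $\Lambda^f=\frac{15}4f(v)Z(v/\omega)+S(\cdot,\theta)$, where
\[
S(\cdot,\xi)=\int_{1/4}^\xi f(k(\cdot,\xi'))\,\di\xi'+\Big(4-\xi-\frac{15}4Z\Big(\frac{k(\cdot,\xi)}\omega\Big)\Big)f(k(\cdot,\xi)).
\]
This function vanishes at $\xi=\frac14$. By Lemma \ref{lm:dec}, $S(\cdot,\theta)b$ has a decomposition with the bounds in \eqref{eq:lev}, vanishing outside $\{v>\omega/8\}$. To $f(v)Z(v/\omega)b$ we apply \eqref{eq:lev} at each level $\omega'\le\omega$. Altogether, componentwise,
\[
\Lambda^fb=\dv\G'+\HH',\qquad|\G'|\le C\min(v,\omega)^m,\qquad\int_0^T\!\!\int|\HH'|\phi_R\le C\Sigma_\omega .
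\]
Also $\Lambda\le C\min(v,\omega)$ and $\Lambda^\Phi\le C\min(v,\omega)^m$. Test \eqref{eq:ent} with $\phi_R$, drop the nonnegative source, and add over the slabs, whose number is at most $2T/\tau$. We get
\[
\omega^m\int_0^T\!\!\int|\nabla\theta|^2\phi_R\le C\big(\tau^{-1}a_\omega+\omega^{m-1}a_\omega+\Sigma_\omega\big).
\]
After multiplication by $\tau$ this gives
\begin{equation}\label{eq:rec}
e_\omega\le Ca_\omega+C\tau_\omega\Sigma_\omega ,
\end{equation}
with $C$ independent of $\eta$. Multiply by $r_\omega^{-\beta}$ and sum over the levels. By \eqref{eq:exp},
\[
\Sigma_\omega\le C\sum_{\omega'\le\omega}r_{\omega'}^{-\beta}a_{\omega'}+C\,\Sigma_\omega\sum_{\omega'\le\omega}r_{\omega'} .
\]
The last sum is $O(\eta)$. We fix $\eta$ so small that the last term can be absorbed. Since $a_{\omega'}\le\min(C\omega'R^d,\mu_R)$ and $0<\kappa<1$, we find
\[
\Sigma_\omega\le C\min\big(\omega^{1-\kappa}R^d,\ R^{d\kappa}\mu_R^{1-\kappa}\big).
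\]
The first bound, together with \eqref{eq:rec} and \eqref{eq:exp}, yields \eqref{eq:en}. The second yields \eqref{eq:flux} for $\G=\sum\G_\omega$ and $\HH=\sum\HH_\omega$.
\end{proof}

From now on $\bar\omega=M$, except in the proof of Proposition \ref{pr:hol}. Then $Z(v/\bar\omega)=1$ and $\mu_R=\sup_t\int v\phi_R$. Testing \eqref{eq:reg} with $\phi_R$ and using \eqref{eq:flux}, we obtain
\begin{equation}\label{eq:mass}
\mu_R\le\int v(0)\phi_R+C\eps R^d+CR^{d\kappa-1}(1+\mu_R).
\end{equation}
By (E), the last coefficient tends to zero as $R\to\infty$.

\section{Continuity estimates for the regularised PDE}\label{sc:hol}

We begin with solutions that are close to a positive constant.

\begin{lemma}\label{lm:eps}
There is $\eta_0>0$ with the following property. Let $V$ be a regular solution on an interval $[t_0,t_1]\ni0$, with $\|b\|\le1$ and with the $\alpha$-H\"older seminorm of $V(t_0)$ at most $1$. Let $Q_s$ be the set of points of its domain with $|t|\le s^2$ and $|x|\le s$. If $|V-1|\le\eta_0$ on $Q_\rho$ for some $\rho\le1$, then the $\mathcal E^\alpha$-norm of $V$ on $Q_{\rho/2}$ is at most $C(\rho)$.
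\end{lemma}
\begin{proof}
Let $H(s)<\infty$ be the $\mathcal E^\alpha$-norm of $V-1$ on $Q_s$. For $\rho/2\le s<s'\le\rho$ take a cut-off $\chi$ between $Q_s$ and $Q_{s'}$. With $N$ as in the proof of Lemma \ref{lm:k} for $\xi=1$,
\[
(\partial_t-\tfrac m2\Delta)(\chi(V-1))=\Delta(\chi N(V))-\dv(\chi f(V)b)+\nabla\chi\cdot f(V)b+\mathcal R .
\]
Here $\mathcal R$ is a sum of bounded functions and first derivatives of bounded functions, so $\|\mathcal R\|_{\alpha-2}\le C(s'-s)^{-2}$. Moreover $\|\chi N(V)\|_\alpha\le C\eta_0H(s')+C(s'-s)^{-1}$. Fix $\alpha'\in(\beta,\alpha)$. By \eqref{eq:prod} and interpolation, the two drift terms are bounded in $\C^{\alpha-2}$ by $C(s'-s)^{-2}(1+H(s')^{\alpha'/\alpha})$. For small $\eta_0$, \eqref{eq:sch} and Young's inequality give $H(s)\le\frac12H(s')+C(s'-s)^{-K}$ for some $K$. Iterating along radii with geometrically decreasing gaps of ratio close to $1$, we get $H(\rho/2)\le C(\rho)$.
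\end{proof}

\begin{proposition}\label{pr:hol}
There are $\delta,C>0$ such that every regular solution satisfies $\|v\|_{\mathcal E^\delta}\le C$. Moreover, if $v(z)\ge c>0$, then the $\mathcal E^\alpha$-norm of $v$ on a neighbourhood of $z$ is bounded, the size of the neighbourhood and the bound depending in addition only on $c$.
\end{proposition}
\begin{proof}
The second claim follows from the first by applying Lemma \ref{lm:eps} to the $(v(z),r)$-rescaling at $z$, with $r$ small. To prove the first, choose $n_1\ge m$ so large that, with $n_2=2n_1+1-m$,
\[
n_1(1-\beta)\ge m-1,\qquad n_2\min(\alpha,\gamma_0)>2 .
\]
Put $D(t,x)=\max(|x|^{1/n_1},|t|^{1/n_2})$. Let $\varrho(v)>0$ be the largest $\varrho\le1$ such that
\[
|v(z)-v(z')|\le D\big((t-t')/\varrho^2,(x-x')/\varrho\big)\quad\text{for all }z,z' .
\]
It is enough to bound $\varrho(v)$ from below.

Suppose that $\varrho_j=\varrho(v_j)\to0$ for solutions with the same bounds on the data. By maximality there are $z_j\ne z_j'$ for which the left-hand side above is at least half of the right-hand side. We may assume $\omega_j:=v_j(z_j)\ge v_j(z_j')$. Let $V_j$ be the $(\omega_j,\varrho_j\omega_j^{n_1})$-rescaling of $v_j$ at $z_j$, and let $\hat z_j$ be the image of $z_j'$. Then
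\[
V_j(0)=1,\qquad|V_j(z)-V_j(z')|\le D(z-z'),\qquad1\ge1-V_j(\hat z_j)\ge\tfrac12D(\hat z_j).
\]
The drift of $V_j$, its source and the $\alpha$-H\"older seminorm of its initial value are bounded by constant multiples of
\[
\varrho_j^{1-\beta}\omega_j^{n_1(1-\beta)+1-m},\qquad\varrho_j^2\omega_j^{2n_1-m},\qquad\varrho_j^\alpha\omega_j^{n_1\alpha-1},
\]
respectively. All three tend to zero, since $\omega_j\le M$. Lemma \ref{lm:eps} applies with a fixed $\rho$ and gives $|V_j(z)-1|\le CD(z)^{\alpha n_2/2}$ near the origin. As $\alpha n_2>2$, the bounded sequence $\hat z_j$ stays away from $0$.

Along a subsequence the time intervals converge, and $V_j$ converges locally uniformly to a non-constant function $V\ge0$ with $|V(z)-V(z')|\le D(z-z')$. On the support of a test function $\varphi$ the $V_j$ are bounded by some $\bar\omega$. Proposition \ref{pr:flux} with this $\bar\omega$, whose constants do not involve the initial value, shows that the drift term tested against $\varphi$ tends to zero. Hence $\partial_tV=\Delta\Phi(V)$. If the limiting interval has a finite left end, then $V$ is constant at that time, and we extend it by this constant to all earlier times.

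Now take any point in the domain of $V$ as the origin. For large $\lambda$, Lemma \ref{lm:PME} applies to $\lambda^{-1}V(\lambda^{n_2}t,\lambda^{n_1}x)$. For fixed $z$ with $t\le0$ it gives $|V(z)-V(0)|\le C_z\lambda^{1-\gamma_0n_2/2}$, which tends to zero. Thus $V$ is constant, a contradiction.
\end{proof}

The exponent $\delta$ is too small to show that the vacuum is avoided. For that we need a finer estimate, valid outside small sets. Fix a smooth $\zeta_1$ with $1_{[1/2,2]}\le\zeta_1\le1_{[1/3,3]}$.

\begin{lemma}\label{lm:Y}
Let $\eps=0$ and fix a level $\omega$. There are functions $Y$ and $D_\rho\ge0$, $0<\rho\le1$, on $[0,T]\times\R^d$ such that:
\begin{itemize}
\item[(i)] $Y(z)-Y(z')\ge1$ if $v(z)\ge1.9\,\omega$ and $v(z')\le0.6\,\omega$;
\item[(ii)] $\int_0^T\int_{B_R}D_\rho\le C_R\,\rho^2$;
\item[(iii)] if $t,t'$ lie in the same slab, $|t-t'|\le\rho^2\tau$ and $|x-x'|\le\rho r$, then
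\[
|Y(z)-Y(z')|\le C\big(\rho^\alpha+D_\rho(z)^{1/2}+D_\rho(z')^{1/2}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Take $w=-\zeta_1'$ in \eqref{eq:ent}. Then $\Lambda^h=\int_{1/4}^\theta\zeta_1\,\partial_\xi[h(k)]\,\di\xi$. Put $Y=\Lambda/\omega$. By Lemma \ref{lm:k}, $|Y-\int_{1/4}^\theta\zeta_1|\le0.04$, which gives (i). Let
\[
D_\rho(z)=\fint_{B_{2\rho r}(x)}|\theta(t,y)-\theta(z)|^2\di y+\frac1\tau\int_{|s-t|\le\rho^2\tau}\fint_{B_{\rho r}(x)}r^2|\nabla\theta(s,y)|^2\,\di y\,\di s ,
\]
where $s$ stays in the slab of $t$. Then (ii) follows from \eqref{eq:en}.

For (iii) we rescale so that $\omega=r=\tau=1$. Both $Y$ and $\Lambda^\Phi$ have the form $S(t,x,\theta)$, with $S$ uniformly $\alpha$-H\"older in $x$ and Lipschitz in the last variable. Let $\varphi$ be a standard mollifier supported in $B_\rho(x)$. Then $|Y(z)-\int Y(t)\varphi|\le C(\rho^\alpha+D_\rho(z)^{1/2})$, and likewise for $z'$ with the same $\varphi$. Lemma \ref{lm:dec} applies to $\Lambda^fb$ at scale $\rho$ with $K=C\rho^{-\beta}$. Testing \eqref{eq:ent} with $\varphi$, and using Poincar\'e's inequality in the term $\int\Lambda^\Phi\Delta\varphi$, we get
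\[
\rho^2\Big|\frac{\di}{\di s}\int Y(s)\varphi\Big|\le C\Big(\rho^\alpha+\rho^{1-\beta}+\fint_{B_\rho(x)}\big(\rho|\nabla\theta|+\rho^2|\nabla\theta|^2\big)\Big).
\]
So $\int Y\varphi$ changes between $t$ and $t'$ by at most $C(\rho^\alpha+D_\rho(z)^{1/2}+D_\rho(z))$. The last term can be dropped because $Y$ is bounded.
\end{proof}

\section{The regularised SDEs}\label{sc:SDE}

Let $v$ be a regular solution with $\eps=0$. Let $\Q$ be the law of $(X,W)$, where
\[
\di X_t=(F(v)b)(t,X_t)\,\di t+v(t,X_t)^{\frac{m-1}2}\di W_t
\]
and $X_0$ is distributed according to the infinite measure $v(0,x)\di x$. Under the $\sigma$-finite measure $\Q$, the variable $X_t$ has density $v(t)$. Conditionally on $X_T$, the process $X_{T-t}$ is a diffusion with the same diffusion coefficient and with drift $-F(v)b+\nabla v^m/v$, see \cite{HP}.

Let $\Gamma(t,x)$ be a smooth vector field with compact support. The backward and forward It\^o integrals of $\Gamma(s,X_s)$ against $X$ differ by $\int v^{m-1}\dv\Gamma\,\di s$. Inserting the two equations for $X$, the terms containing $b$ cancel, and we obtain the decomposition of \cite{LZ}:
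\begin{equation}\label{eq:LZ}
\int_0^t\frac{\dv(v^m\Gamma)}v(s,X_s)\,\di s=-M_t-(\bar M_T-\bar M_{T-t}).
\end{equation}
Here $M$ is a martingale given $X_0$, and $\bar M$ is a martingale of the reversed process given $X_T$. Their brackets grow at rate $v^{m-1}|\Gamma|^2$, evaluated along the respective paths. By approximation, \eqref{eq:LZ} extends to compactly supported $\Gamma$ which are bounded, measurable and uniformly Lipschitz in $x$. If $v^{m-1}|\Gamma|^2\le K^21_{B_{2R}}$, the Burkholder and Jensen inequalities give, for $q\ge2$,
\begin{equation}\label{eq:BDG}
\int\sup_{s\le s'\le t}|M_{s'}-M_s|^q\,\di\Q\le C_qK^q|t-s|^{q/2}\mu_R ,
\end{equation}
and the same for $\bar M$.

Now let $(b^n,v^n_0)$ be a regularising sequence, with corresponding $v^n$ and $\Q^n$. Choose $R_n\to\infty$ such that $\int_{B_{R_n}}|v^n_0-v_0|\to0$. Let $\PP^n$ be the probability obtained by conditioning $\Q^n$ on $\{|X_0|\le R_n\}$. Then $\PP^n\le(1+o(1))\Q^n$.

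\begin{proposition}\label{pr:kry}
Let $G$ be admissible. There are $C$ and $R_0$ such that, for $R\ge R_0$, $n\ge n(R)$ and all smooth $g$,
\[
\E^n\sup_{t\le T}\Big|\int_0^t(\chi_RG(v^n)g)(s,X_s)\,\di s\Big|\le CR^{d\kappa}\|g\| .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:mass} we have $\mu_R\le2$ for $R\ge R_0$ and $n\ge n(R)$. Proposition \ref{pr:flux} gives
\[
\chi_RG(v^n)g=\frac{\dv(\chi_R\G)}{v^n}+\frac{\chi_R\HH-\nabla\chi_R\cdot\G}{v^n}.
\]
To the first term apply \eqref{eq:LZ} and \eqref{eq:BDG} with $\Gamma=\chi_R\G/(v^n)^m$ and $K=C\|g\|$. The second contributes at most $C\int_0^T\int(|\HH|+|\G|)\phi_R$, because $X_s$ has density $v^n(s)$ under $\Q^n$. We conclude by \eqref{eq:flux}.
\end{proof}

\begin{proposition}\label{pr:vac}
Assume {\rm(U)}. For every $R\ge1$,
\[
\lim_{\omega\to0}\ \sup_n\ \Q^n\Big(\sup_t|X_t|\le R,\ \min_tv^n(t,X_t)\le\omega/2\Big)=0 .
\]
\end{proposition}
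\begin{proof}
We drop $n$, let $\omega$ be a small level, and consider only paths which stay in $B_R$. Constants may depend on $R$. We discard three sets of paths whose measure tends to zero, and show that no remaining path reaches $\{v\le\omega/2\}$. We use the grids $\mathbb D_j=(u+2^{-j}\tau\mathbb Z)\cap[0,T]$, with a shift $u\in[0,\tau]$ to be chosen in Step 3.

\emph{Step 1: crossings are short.} Choose $j_0$ with $2^{-j_0}\asymp\omega^{\nu/2}$. At a fixed time, the event $\{v(t,X_t)\le2\omega\}$ has measure at most $C\omega$. Discard the paths for which it occurs at the start of a slab or at a point of $\mathbb D_{j_0}$. By \eqref{eq:exp} their measure is at most $C2^{j_0}\omega/\tau\le C\omega^{\nu/2}$. Suppose that a remaining path reaches $\{v\le\omega/2\}$. Then there is an interval $I$ on which $v(t,X_t)$ goes from $2\omega$ to $\omega/2$ and stays between these values. This interval lies in a single slab and does not meet $\mathbb D_{j_0}$.

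\emph{Step 2: modulus of continuity on $I$.} On $I$ the increments of $X$ are those of
\[
\int\chi_R\,\zeta_1(v/\omega)\big(F(v)b\,\di t+v^{\frac{m-1}2}\di W\big).
\]
By \eqref{eq:lev} and \eqref{eq:LZ}, this process is a sum of forward and backward martingales satisfying \eqref{eq:BDG} with $K=C\omega^{(m-1)/2}=Cr/\sqrt\tau$, and of an absolutely continuous process. While $X\in B_R$, the speed of the latter is at most $C(r/\tau)(1+r|\nabla\theta|)$.

Let $0<\sigma<\frac14$. We discard the paths on which one of the martingales has $(\frac12-\sigma)$-H\"older seminorm larger than $\omega^{-\sigma}r/\sqrt\tau$. By Kolmogorov's criterion their measure is at most $C\omega^\sigma$. We also discard the paths with $\int_0^Tr^2|\nabla\theta|^2(t,X_t)\di t>\tau$. By \eqref{eq:en} their measure is at most $C\omega/\tau\le C\omega^\nu$. For the other paths,
\[
|X_t-X_s|\le Cr\,(\omega|t-s|)^{-\sigma}(|t-s|/\tau)^{1/2},\qquad s,t\in I .
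\]
Choose $J>j_0$ with $2^{-J}\tau\asymp\omega^L$, where $L$ is large and independent of $\sigma$. By Proposition \ref{pr:hol}, $v(t,X_t)$ then varies by less than $\omega/10$ on any subinterval of $I$ of length at most $2^{-J}\tau$. Now fix $\sigma$ with $(L+1)\sigma<\nu/8$. For small $\omega$, $j_0\le j\le J$ and $s,t\in I$ with $|t-s|=2^{-j}\tau$, we get
\[
|X_t-X_s|\le\rho_jr,\qquad\rho_j:=\omega^{-\nu/8}2^{-j/2}\le C\omega^{\nu/8}.
\]

\emph{Step 3: bad points.} Let $\mathcal B_j=\{D_{\rho_j}>J^{-4},\ v\le2\omega,\ |x|\le R\}$. By Lemma \ref{lm:Y}(ii), its Lebesgue measure is at most $CJ^4\rho_j^2$. Consider the paths with $(t,X_t)\in\mathcal B_j$ for some $t\in\mathbb D_j$ and some $j\in[j_0,J]$. On average over $u$, their measure is at most
\[
\sum_j\frac{2^j}\tau\,2\omega\,|\mathcal B_j|\le CJ^5\omega^{3\nu/4}.
\]
This tends to zero, since $J\asymp\log(1/\omega)$. We fix a shift for which the bound holds and discard these paths.

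\emph{Step 4: chaining.} Let $s$ and $s'$ be the first and last points of $\mathbb D_J$ in $I$. By Step 2 and Lemma \ref{lm:Y}(i), $Y(s,X_s)-Y(s',X_{s'})\ge1$. On the other hand, $[s,s']$ is a union of intervals of the grids $\mathbb D_j$, $j_0<j\le J$, with at most two intervals from each grid. Lemma \ref{lm:Y}(iii) and Steps 2 and 3 give
\[
1\le C\sum_{j=j_0}^J(\rho_j^\alpha+J^{-2})\le C(\omega^{\alpha\nu/8}+J^{-1}).
\]
This is impossible for small $\omega$.
\end{proof}

\section{Solving the McKean problem}\label{sc:McK}

We return to a distributional $b$. As in \cite{ZZ,GP}, the drift is defined by approximation, by means of an estimate of Krylov type. As in \cite{IR}, the density has regularity $\beta+$, but we ask this only where it is positive.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:McK} consists of a continuous adapted process $X$ and a Brownian motion $W$ on a filtered probability space, and of a function $v$, with the following properties.
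\begin{itemize}
\item[(i)] $v(t)$ is the density of $X_t$, and $v(0)=v_0$. The function $v$ is bounded and uniformly continuous, and $\chi v\in C_T\C^{\beta+}$ for every smooth $\chi$ with compact support in $\{v>0\}$.
\item[(ii)] For every admissible $G$ and every $R$ there is $C$ such that
\[
\E\sup_{t\le T}\Big|\int_0^t(G(v)g)(s,X_s)\,\di s\Big|\le C\|g\|
\]
for all continuous $g$ supported in $[0,T]\times B_R$. By mollification, the integral is then defined for all compactly supported $g\in C_T\C^{(-\beta)+}$.
\item[(iii)] For every $\psi\in C_c^\infty([0,T]\times\R^d)$,
\begin{align*}
\psi(t,X_t)=\psi(0,X_0)&+\int_0^t\big(\partial_t\psi+\tfrac12v^{m-1}\Delta\psi+\nabla\psi\cdot F(v)b\big)(s,X_s)\,\di s\\
&+\int_0^t\big(v^{\frac{m-1}2}\nabla\psi\big)(s,X_s)\cdot\di W_s .
\end{align*}
\end{itemize}
\end{definition}

Taking $\psi=x_i$ on large balls gives the SDE in \eqref{eq:McK}. If $b$ is a continuous function, a solution is therefore a weak solution in the usual sense. Taking expectations shows that $v$ solves \eqref{eq:FP} in the sense of distributions, with $f(v)b=\lim f(v)b^n$. In $\{v>0\}$ this limit is the product given by \eqref{eq:prod}.

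\begin{proposition}\label{pr:ex}
For every regularising sequence, $(v^n,\PP^n)$ is relatively compact for locally uniform and weak convergence. Every limit point is a solution, and its density is H\"older continuous. Under {\rm(U)}, it satisfies $\min_tv(t,X_t)>0$ almost surely.
\end{proposition}
\begin{proof}
By Proposition \ref{pr:hol} we may assume that $v^n\to v$ locally uniformly, where $v$ is H\"older continuous and has the regularity required in (i). Letting $n\to\infty$ and then $R\to\infty$ in \eqref{eq:mass} gives $\int v(t)\le1$.

If $X$ leaves $B_R$, then one of $X_0$, the martingale part of $X$, and $\int\chi_RF(v^n)b^n\di s$ reaches the size $R/3$. By Proposition \ref{pr:kry},
\[
\limsup_n\PP^n\big(\sup_t|X_t|\ge R\big)\le\int_{|x|\ge R/3}v_0+CR^{-2}+CR^{d\kappa-1},
\]
which tends to zero by (E). Before leaving $B_R$, the process $X-X_0$ is the sum of a martingale with bounded diffusion coefficient, of $\int F(v^n)b^j\di s$, and of $\int\chi_RF(v^n)(b^n-b^j)\di s$. For fixed $j$ the second term is Lipschitz in time, uniformly in $n$. The expected supremum of the third is at most $C_R\|b^n-b^j\|$. Hence $(\PP^n)$ is tight.

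Under a limit point, $W$ is a Brownian motion for the filtration of $(X,W)$. The law of $X_t$ is at most $v(t,x)\di x$, so the two coincide, because $\int v(t)\le1$. Property (ii) follows from Proposition \ref{pr:kry} and Fatou's lemma, first for smooth $g$ and then by uniform approximation. For (iii), write It\^o's formula under $\PP^n$ and replace $b^n$ by $b^j$, at a cost $C\|b^n-b^j\|$ in $L^1$. All integrands are now bounded continuous functions of $(s,X_s)$ which converge uniformly. We let $n\to\infty$ and then $j\to\infty$.

The last claim follows from Proposition \ref{pr:vac}, since the event $\{\sup_t|X_t|<R,\ \min_tv(t,X_t)<\omega/4\}$ is open.
\end{proof}

For uniqueness we compare with positive supersolutions, so that any contact occurs away from the vacuum.

\begin{lemma}\label{lm:comp}
Let $v$ be the density of a solution. Let $v_\eps$ be a bounded distributional solution of \eqref{eq:reg} with the same $b$ and with $\eps>0$. Assume that $v_\eps$ is locally in $C_T\C^{\beta+}$, that $\inf v_\eps>0$, and that $v_\eps(0)>v_0$. Then $v<v_\eps$. This does not require {\rm(E)}.
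\end{lemma}
\begin{proof}
The laws of the $X_t$ are tight and $v$ is uniformly continuous, so $v\to0$ as $|x|\to\infty$, uniformly in $t$. Hence $\{v\ge v_\eps\}$ is compact. If it is not empty, let $z_0$ be a point of it with least time. Then $t_0>0$, the function $w=v_\eps-v$ is nonnegative up to time $t_0$, and $w(z_0)=0$. Near $z_0$ both $v$ and $v_\eps$ are positive, and
\[
\partial_tw=\Delta(Aw)-\dv(wB)+\eps,
\]
where $A=\int_0^1\Phi'(v+sw)\di s$ and $B=\int_0^1f'(v+sw)\di s\ b$. This contradicts Lemma \ref{lm:touch}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:b}--\ref{as:v} hold, and let $\beta<1/(1+d(m-1))$. Then \eqref{eq:McK} has a solution whose density is H\"older continuous on $[0,T]\times\R^d$.

If moreover $m(1+\beta)<2$, then all solutions have the same law, and $v(t,X_t)>0$ for all $t\in[0,T]$ almost surely. In this case the regularised SDEs converge in law to the solution, for every regularising sequence.
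\end{theorem}
\begin{proof}
In view of Proposition \ref{pr:ex}, only uniqueness under (U) remains to be proved.

\emph{Uniqueness of the marginals.} Fix $\eps\in(0,1]$. Consider the regular solutions with drift $b^n$, source $\eps$ and initial value $v_0^n+\eps$. By Proposition \ref{pr:bounds} they take values in $[c(\eps),M]$, so by Proposition \ref{pr:hol} they are bounded in $\mathcal E^\alpha$. Using \eqref{eq:prod}, we see that a limit point $v_\eps$ satisfies the hypotheses of Lemma \ref{lm:comp}. If $v$ and $\hat v$ are the densities of two solutions, it follows that $\max(v,\hat v)\le v_\eps$. Letting $n\to\infty$, $\eps\to0$ and $R\to\infty$ in \eqref{eq:mass}, in this order, we obtain
\[
\int\max(v(t),\hat v(t))\le1 .
\]
Both functions are probability densities, hence $v=\hat v$.

\emph{Uniqueness away from the vacuum.} Let $X$ be any solution. By mollification and (ii), formula (iii) extends to compactly supported $\psi\in C_T\C^{(2-\beta)+}$ with $\partial_t\psi\in C_T\C^{(-\beta)+}$. Here we use that $y^{m-1}$ agrees with an admissible function on the range of $v$. If $g$ has compact support in $\{v>0\}$, the integrals in (ii) associated with the pairs $(G,g)$ and $(1,G(v)g)$ coincide. This is clear for smooth $g$, and follows from \eqref{eq:prod} in general. Also, such an integral is constant in time while $(s,X_s)$ stays outside the support of $g$.

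Let $v(z_0)>0$, and let $\Psi$ be the map given by Lemma \ref{lm:zv} for $A=\frac12v^{m-1}$ and $B=F(v)b$. Apply (iii) to $\Psi$ multiplied by a cut-off. By the remarks just made, as long as $(t,X_t)$ remains in a fixed neighbourhood of $z_0$,
\[
\di\Psi(t,X_t)=\big(v^{\frac{m-1}2}\nabla\Psi\big)(t,X_t)\,\di W_t .
\]
Thus $\Psi(t,X_t)$ solves there an SDE without drift, whose diffusion matrix is bounded, continuous and uniformly elliptic. Such an equation is well posed in law up to any exit time, see \cite[Theorems 7.2.1 and 10.1.1]{SV}. We cover the compact set $K_j=\{v\ge1/j,\ |x|\le j\}$ by finitely many of these neighbourhoods and condition at successive exit times, as in \cite[Section 6.6]{SV}. It follows that the law of $X$, stopped on leaving the interior of $K_j$, is the same for all solutions.

\emph{Conclusion.} For the solution of Proposition \ref{pr:ex}, the probability of leaving the interior of $K_j$ tends to zero as $j\to\infty$. The same is then true for every solution, and the laws coincide.
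\end{proof}

\section{Sharpness of the two conditions}\label{sc:sharp}

In this section $F$ is the identity matrix. For a function $p\ge0$ we write
\[
w[p]=\Big(\frac{2(m-1)}m\,p\Big)^{\frac1{m-1}},\qquad\text{so that}\qquad\nabla\Phi(w[p])=w[p]\,\nabla p .
\]

\begin{theorem}\label{thm:nonex}
Let $1/(1+d(m-1))<\beta<1/2$. For every $T>0$ and every $v_0$ there is $b\in C_T\C^{(-\beta)+}$, smooth on $[0,T']\times\R^d$ for all $T'<T$, such that \eqref{eq:McK} has no solution.
\end{theorem}
\begin{proof}
\emph{Construction.} Choose $\beta'<\beta$ and $q$ with
\[
1/\beta'<q<d(m-1)/(1-\beta').
\]
Split $[0,T)$ into consecutive intervals $I_n$, $n\ge1$, with lengths proportional to $n^{-2}$. Let $s_n(t)$ increase smoothly from $0$ to $1$ inside the first half of $I_n$. Let $\lambda(t)$ increase smoothly from $2^{n-1}$ to $2^n$ inside the second half, with $\dot\lambda/\lambda\le Cn^2$, and be constant on the rest of $I_n$.

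Let $\delta_0>0$ be small. Let $\gamma_n:\R\to[0,1]$ be smooth, with period $2^{-(q+1)n}$ and $|\gamma_n'|\le Cn^22^{(q+1)n}$. We ask that in each period it equal $1$ on an interval of relative length $\delta_0n^{-2}$ and vanish outside an interval three times as long. Let $\Theta_n$ be smooth with the same period and mean zero, equal to $1$ on $\{\gamma_n<1\}$, and bounded by $Cn^2$. Take a nonzero $\psi\ge0$ in $C^\infty_c(\R^d)$ with $w[\psi]\le v_0$, and $\chi\in C^\infty_c(\R^d)$ equal to $1$ on its support. With $y=x/\lambda(t)$ define, for $t\in I_n$,
\[
p=\lambda^{-d(m-1)}\psi(y)\prod_{j\le n}\big(1-s_j(t)\gamma_j(y_1)\big),\qquad
b=\nabla p+\frac{\dot\lambda}\lambda\,x\,\chi(y)\,\Theta_n(y_1).
\]
Interpolation between the bounds on $p$ and $\nabla p$ gives
\[
\|\nabla p\|_{-\beta'}\le Cn^22^{-n(d(m-1)-q(1-\beta'))}.
\]
The function $\Theta_n(x_1/\lambda)$ has a primitive bounded by $Cn^22^{-qn}$, so its norm in $\C^{-\beta'}$ is at most $Cn^22^{-q\beta'n}$. The second term of $b$ therefore has norm at most $Cn^42^{n(1-q\beta')}$. Both bounds tend to zero. Setting $b(T)=0$, we get $b\in C([0,T];\C^{-\beta'})$.

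\emph{A subsolution.} Let $w=w[p]$. On $\{w>0\}$ we have $b=\nabla p+x\dot\lambda/\lambda$, and $\lambda^dw$ is nonincreasing in $t$ at fixed $y$. Hence, on this set,
\[
\partial_tw-\Delta\Phi(w)+\dv(wb)=\partial_tw+\dv(w\,x\dot\lambda/\lambda)\le0 .
\]
The part of the support of $\psi$ where some $\gamma_j(y_1)$ is nonzero has measure $O(\delta_0)$. For small $\delta_0$ we thus have $\int w(t)\ge c>0$ for all $t<T$, while $\sup_xw(t,x)\to0$ as $t\to T$.

\emph{Conclusion.} Suppose that $v$ is the density of a solution. On $[0,T']$, $T'<T$, let $v_\eps$ be the regular solution with source $\eps$ and a smooth initial value between $v_0+\eps$ and $v_0+2\eps$. Then $v\le v_\eps$ by Lemma \ref{lm:comp}. Also $w\le v_\eps$ by the classical maximum principle, since $w$ has compact support and is smooth where it is positive. As $b$ is bounded on $[0,T']$,
\[
\frac{\di}{\di t}\int v_\eps\phi_R\le\frac CR\int v_\eps\phi_R+C\eps R^d .
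\]
Letting $\eps\to0$ and $R\to\infty$ gives $\int\max(v,w)\le1$, that is, $w\le v$. So the laws of $X_t$, $t<T$, are not tight. This contradicts the continuity of $X$ on $[0,T]$.
\end{proof}

In the second example the density lives on two disjoint trees which accumulate on the same Cantor set. The particle reaches this set, and may or may not change tree there.

\begin{theorem}\label{thm:nonuni}
Let $d\ge2$, let {\rm(E)} hold and let $m(1+\beta)>2$. There are compactly supported $v_0\in\C^{\beta+}$ and $b\in\C^{(-\beta)+}$, independent of time, for which \eqref{eq:McK} has two solutions with different laws. Both have density $v(t)=v_0$, and both are limits of regularised SDEs. If $m>2$, then $b$ can be taken H\"older continuous.
\end{theorem}
\begin{proof}
\emph{Construction.} Choose $q$ with $1-\beta<q<2(m-1)/m$, and with $q>1$ if $m>2$. Then $s:=qm/(m-1)<2$. Let $\mathbb B$ be the closed unit ball. For small $\ell$ there are $N\ge c_d\ell^{-d}$ maps $S_ix=x_i+\ell x$ such that the balls $S_i\mathbb B$ are disjoint and lie in the interior of $\mathbb B$. We fix $\ell$ so small that
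\[
\vartheta:=N\ell^{d-2+s}>1 .
\]
There are two disjoint, compact, connected sets $\Gamma^\pm\subset\mathbb B$ such that $\Gamma^\pm$ meets $\partial\mathbb B$ exactly at $\pm e_1$ and meets each $S_i\mathbb B$ exactly at $S_i(\pm e_1)$. This is clear for $d\ge3$. For $d=2$, join $e_2$ to $-e_2$ by a simple arc which crosses every $S_i\mathbb B$ along the diameter from $S_ie_2$ to $S_i(-e_2)$, and draw $\Gamma^+$ and $\Gamma^-$ on its two sides.

Let $\pi^\pm\ge0$ be smooth, positive on $\Gamma^\pm$, and supported in a small neighbourhood of $\Gamma^\pm$. For a word $I=i_1\dots i_j$ write $S_I=S_{i_1}\circ\dots\circ S_{i_j}$, and put
\[
p_n^\pm=\sum_{j=0}^n\ell^{qj}\sum_{|I|=j}\pi^\pm\circ S_I^{-1},\qquad p_n=p_n^++p_n^- .
\]
The set $\Gamma^\pm$ is disjoint from $\Gamma^\mp$, from every $S_i\Gamma^\mp$ and from every $S_iS_{i'}\mathbb B$. So, if the neighbourhoods are small, $p_n^+$ and $p_n^-$ have disjoint supports, and so do distinct terms of the same generation $j$. Consequently $p_n^\pm\to p^\pm$ in $\C^{q'}$ for every $q'<q$. Let $p=p^++p^-$, $b=\nabla p$ and $v_0=w[p]$, normalising $\pi^\pm$ so that $\int v_0=1$. The open sets $O^\pm=\{p^\pm>0\}$ are disjoint, and their union is $\{v_0>0\}$.

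For any positive $\delta_n\to0$, the function $v^n=w[p_n+\delta_n]$ is a stationary regular solution with drift $b^n=\nabla p_n$. These pairs form a regularising sequence. Indeed, $v^n$ is bounded in the H\"older space of exponent $(1-\beta)\min(1,\frac1{m-1})$, which exceeds $\beta$ because $\kappa<1$. By Proposition \ref{pr:ex}, a subsequence converges to a solution $\PP$ with density $v_0$. We show that
\[
P:=\PP(X_0\in O^+,X_T\in O^-)+\PP(X_0\in O^-,X_T\in O^+)
\]
depends on the choice of $\delta_n$.

The regularised diffusion has a semigroup $P^n_t$ which is symmetric in $L^2(v^n)$, with Dirichlet form $\mathcal D_n(u)=\frac12\int(v^n)^m|\nabla u|^2$. Take $h_n\in C_c^\infty(B_2)$ with values in $[0,1]$, equal to $1$ near the support of $p_n^+$ and to $0$ near that of $p_n^-$. Put
\[
J_n=\int|h_n(X_T)-h_n(X_0)|^2\di\Q^n=2\langle h_n,(1-P^n_T)h_n\rangle_{L^2(v^n)} .
\]
For $n\ge j$ we have $h_n=h_j$ on $\{p_j>0\}$, so $\limsup_n\|h_n-h_j\|_{L^2(v^n)}\to0$ as $j\to\infty$. With $h_j$ in place of $h_n$, the last expression for $J_n$ converges to $\E|h_j(X_T)-h_j(X_0)|^2$. Hence $J_n\to P$ along the subsequence.

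\emph{First choice.} We have $J_n\le2T\mathcal D_n(h_n)=C\delta_n^{m/(m-1)}\int|\nabla h_n|^2$. If $\delta_n\to0$ fast enough, then $P=0$.

\emph{Second choice.} Take $\delta_n=\ell^{qn}$. Choose small balls $D^\pm$ centred at $\pm e_1$, and smooth connected open sets $V^\pm\Subset\{\pi^\pm>0\}$ which contain $D^\pm$ and all the $S_iD^\pm$. For $u\in H^1(\R^d)$ let
\[
a_j^\pm=N^{-j}\sum_{|I|=j}\fint_{S_ID^\pm}u .
\]
For $|I|=j\le n$ we have $(v^n)^m\ge c\ell^{sj}$ on $S_IV^\pm$. Poincar\'e's inequality on these disjoint sets and Jensen's inequality give
\[
|a_j^\pm-a_{j+1}^\pm|^2\le CN^{-j}\ell^{(2-d)j}\ell^{-sj}\,\mathcal D_n(u)=C\vartheta^{-j}\mathcal D_n(u).
\]
By the choice of $\delta_n$, $(v^n)^m\ge c\ell^{sn}$ everywhere. Poincar\'e's inequality on slightly enlarged balls $S_I\mathbb B$, $|I|=n$, gives in the same way $|a_n^+-a_n^-|^2\le C\vartheta^{-n}\mathcal D_n(u)$. Since $\vartheta>1$, summation yields
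\[
|a_0^+-a_0^-|^2\le C\,\mathcal D_n(u),
\]
with $C$ independent of $n$. Apply this to $u=P^n_Th_n$. By the spectral theorem, $\|u-h_n\|^2_{L^2(v^n)}+T\mathcal D_n(u)\le J_n$. Thus $|a_0^+-1|$, $|a_0^-|$ and $|a_0^+-a_0^-|$ are all at most $CJ_n^{1/2}$. So $J_n$ is bounded away from zero, and $P>0$.
\end{proof}

\appendix

\section{Two local results on linear equations}\label{app}

Let $z_0\in[0,T]\times\R^d$. Suppose that, near $z_0$, $A$ agrees with an element of $C_T\C^{\beta+}$ and $B$ with an element of $C_T\C^{(-\beta)+}$, and that $A(z_0)>0$. Fix $\beta'<\beta<\alpha'$, both close enough to $\beta$.

Change variables by $(t,x)\mapsto(t_0+\rho^2t/A(z_0),x_0+\rho x)$ and restrict to $|t|\le1$. The coefficients become $A/A(z_0)$ and $\rho B/A(z_0)$, and we keep the names $A$ and $B$. Cut off $A-1$ and $B$ outside $B_2$. By \eqref{eq:prod},
\[
\delta(\rho):=\sup_t\big(\|A(t)-1\|_{\alpha'}+\|B(t)\|_{-\beta'}\big)\to0\quad\text{as }\rho\to0 .
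\]
The operator $w\mapsto\Delta((A-1)w)-\dv(wB)$ from $\C^{\alpha'}$ to $\C^{\alpha'-2}$ has norm $O(\delta(\rho))$. So does the operator $\psi\mapsto(A-1)\Delta\psi+B\cdot\nabla\psi$ from $\C^{2-\beta'}$ to $\C^{-\beta'}$. For small $\rho$, by \eqref{eq:sch} and a Neumann series, the corresponding perturbations of the heat equation are uniquely solvable among bounded functions of time with values in $\C^{\alpha'}$ and $\C^{2-\beta'}$, respectively. The solutions depend continuously on the coefficients and on the data.

\begin{lemma}\label{lm:touch}
Let $t_0>0$ and $\eps>0$. Suppose that, near $z_0$ and for $t\le t_0$, the function $w$ is nonnegative, belongs to $C_T\C^{\beta+}$, and satisfies $\mathcal Lw:=\partial_tw-\Delta(Aw)+\dv(wB)=\eps$. Then $w(z_0)>0$.
\end{lemma}
\begin{proof}
Rescale as above, and multiply $w$ by a constant so that the source is $1+2d$. Let $Q=[-\frac12,0]\times\bar B_1$. Let $\chi$ be a cut-off equal to $1$ near $Q$ and supported in $(-1,0]\times B_2$. Let $h_0$ be smooth, with compact support, and equal to $\frac14+t-|x|^2$ near $Q$. Let $h$ solve $\mathcal Lh=(\partial_t-\Delta)h_0$ with $h(-1)=h_0(-1)$. For small $\rho$ we have $|h-h_0|\le\frac18$.

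The function $y=\chi w-h$ is then at least $\frac18$ on the parabolic boundary of $Q$. The distribution $\mathcal Ly$ is continuous in time with values in $\C^{-1}$, and vanishes near $Q$. Mollify $A$, $B$ and $\mathcal Ly$ in space. The resulting classical solutions converge uniformly to $y$. By the classical maximum principle they are eventually nonnegative on $Q$. Hence $w(0)\ge h(0)\ge\frac18$.
\end{proof}

The second result is a local form of Zvonkin's transformation, compare \cite{FIR,ZZ}.

\begin{lemma}\label{lm:zv}
For $t$ near $t_0$ there is a map $\Psi(t,x)=x+\psi(t,x)$ with $\psi\in C_T\C^{(2-\beta)+}$, $\partial_t\psi\in C_T\C^{(-\beta)+}$ and $|\nabla\psi|\le\frac12$, such that $\partial_t\Psi+A\Delta\Psi+B\cdot\nabla\Psi=0$ near $z_0$.
\end{lemma}
\begin{proof}
After rescaling, solve $\partial_t\psi+A\Delta\psi+B\cdot\nabla\psi=-B$ with zero terminal value. Then $\sup_t\|\psi(t)\|_{2-\beta'}\le C\delta(\rho)$, which gives the bound on $\nabla\psi$. Since $\partial_t\psi$ is bounded in $\C^{-\beta'}$, interpolation gives $\psi\in C_T\C^{(2-\beta)+}$. The equation then gives the claim on $\partial_t\psi$.
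\end{proof}

\end{document}
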